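\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\zt}{\zeta}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P_{\mathcal B,+}}
\newcommand{\DD}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[A short proof of conditional limit theorems]
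{A short proof of the conditional limit theorems for open dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atnip, Froyland, Gonz\'alez-Tokman, Nakano and Vaienti recently proved limit theorems for deterministic and random open systems conditioned on survival.
We give a short proof of all seven of their main theorems.
The laws of large numbers, the central limit theorem, the large deviation principle and the Berry--Esseen theorem all follow from the invariance of one cone, which is checked by a one-step inequality.
We do not use spectral data of the twisted cocycle, the implicit function theorem, the multiplicative ergodic theorem or a projective metric.
The argument also removes some hypotheses and gives an exponential rate in the weak law under a tempered spectral gap.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

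\section{Introduction}

When a dynamical system has a hole, an observer at time $N$ sees only the orbits that have not yet fallen into it.
Escape rates and conditionally invariant measures for such systems are a classical subject \cite{PY,DY}.
Less is known about the fluctuations of Birkhoff sums along the surviving orbits.

Collet and Mart\'inez \cite{CM} obtained a conditional central limit theorem for subshifts of finite type.
Lepp\"anen, Nakajima and Nakano \cite{LNN} treat random Lasota--Yorke maps by the methods of Stein and Tikhomirov, with Kolmogorov distance $O(n^{-1/2}\log^2n)$, and Wang and Su \cite{WS} study intermittent systems.
A general theory under a spectral gap is due to Atnip, Froyland, Gonz\'alez-Tokman, Nakano and Vaienti \cite{AFGNV}.
Its seven main theorems appear below, in their original order, as Theorems~\ref{thmA}--\ref{thmG}.
The first three concern the conditioned measures themselves, and the last four are the limit theorems.

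In \cite{AFGNV} the strong law rests on a four-point correlation estimate.
The central limit theorem, large deviations and Berry--Esseen bound rest on the quenched spectral method of \cite{DFGTV,DH}.
There the leading eigenfunctions and eigenfunctionals of the twisted cocycle are built by two applications of the implicit function theorem, and the spectral gap is shown to persist.
The leading multiplier is then differentiated, and the remainders are estimated separately for each theorem.
For closed systems there are other versions of this perturbation step \cite{DS,DoH}.
There is also a second route, through the contraction of projective metrics on complex cones \cite{Rugh,Dubois,HK,DL}.

Our point is that neither step is needed.
The untwisted gap shows at once that the twisted operators preserve a cone (Lemma~\ref{lem:cone}).
Invariance alone implies that the moment generating function has no zeros in a fixed disc and that its logarithm is additive up to a bounded error (Proposition~\ref{prop:main}).
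A bounded error is enough for every theorem.
For Berry--Esseen, the Schwarz lemma improves it to $O(|z|)$, and for large deviations it disappears on division by $n$.
A general initial density is handled by leaving the first few steps untwisted.
Leaving the bad fibres untwisted gives the laws of large numbers from the same proposition.
Apart from textbook measure theory and complex analysis, we use only Birkhoff's theorem and Esseen's smoothing inequality.

Several ingredients are borrowed.
The cone defined by an adapted norm, and the remark that a functional with no zeros on a cone satisfies a bound, are in Rugh \cite[Section~3]{Rugh}.
Random adapted norms and a scaling condition like \eqref{eq:scale} are used by Dragi\v cevi\'c and Sedro \cite{DS}.
The passage from a holomorphic logarithm to a normal limit is in the spirit of Bryc \cite{Bryc} and of Hwang's quasi-power theorem \cite{Hwang}.
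The last step in the proof of Theorem~\ref{thmF} is the G\"artner--Ellis argument \cite{DZ}.
For Theorems~\ref{thmA}--\ref{thmC} and \ref{thmD}(1) we shorten the arguments of \cite{AFGNV} without changing their idea.
We do not revisit the examples of \cite{AFGNV} or its corollaries on the surviving set.

Sections~\ref{s:open} and~\ref{s:meas} fix the setting, and Section~\ref{s:results} states the theorems.
Theorems~\ref{thmA}--\ref{thmC} are proved in Section~\ref{s:ABC}.
Section~\ref{s:mgf} contains the cone argument, and Section~\ref{s:var} computes the variance.
The limit theorems are deduced in Sections~\ref{s:D} and~\ref{s:EFG}.

\section{Open random dynamical systems}\label{s:open}

We work in the setting of \cite{AFGNV} and list only the assumptions that we use.

\subsection{Closed random transfer operator}
Let $\sg$ be an invertible ergodic measure-preserving map of a probability space $(\Omega,\mathscr F,m)$.
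Let $\{X_\om\}$ be a closed random subset of a compact metric space $\Xi$, and let $T_\om:X_\om\to X_{\sg\om}$ be maps whose skew product is measurable.
Put $T^n_\om=T_{\sg^{n-1}\om}\circ\dots\circ T_\om$.
Positive weights $g_\om$ define operators on bounded Borel functions by
\[
\cL_{\om,c}h(x)=\sum_{T_\om y=x}g_\om(y)h(y).
\]
We assume that there are a random probability measure $\nu_c=\{\nu_{\om,c}\}$ on the fibres $X_\om$ and numbers $\lambda_{\om,c}>0$ such that
\begin{equation}\label{eq:conf}
\nu_{\sg\om,c}(\cL_{\om,c}h)=\lambda_{\om,c}\,\nu_{\om,c}(h)
\qquad\text{for all bounded Borel $h$.}
\end{equation}

Each $\cL_{\om,c}$ acts boundedly on a Banach space $\cB$ of complex Borel functions on $\Xi$.
This space contains the constant function $\one$, the subspace $\cB\cap C(\Xi)$ is dense in $C(\Xi)$, and
\[
\|h_1h_2\|\le\|h_1\|\,\|h_2\|,\qquad \|h\|_\infty\le\|h\|.
\]
In \cite{AFGNV} both inequalities carry a constant $C_0$, which we have absorbed by multiplying the norm by $C_0$.
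For a $\cB$-valued random variable $h$, the maps $(\om,x)\mapsto h_\om(x)$ and $\om\mapsto\|h_\om\|$ are understood to be measurable.

\subsection{Random open transfer operator}
Let $\{H_\om\}$ be the fibres of a measurable hole, and put
\[
X_{\om,n}=\{x\in X_\om: T_\om^jx\notin H_{\sg^j\om}\text{ for }0\le j\le n\},
\qquad X_{\om,-1}=X_\om .
\]
We write $\hat A$ for the indicator of a set $A$ and assume that $\hat X_{\om,0}\in\cB$.
The open operator is $\cL_\om h=\cL_{\om,c}(\hat X_{\om,0}h)$.
A random variable $C$ is \emph{tempered} if $\frac1n\log|C_{\sg^n\om}|\to0$ almost surely; by recurrence it is then almost surely nonzero.

\medskip
\noindent(G) \emph{Spectral gap condition.}
\begin{enumerate}
\item[(G1)] There are $\nu_\om\in\cB^*$ with $\lambda_\om:=\nu_{\sg\om}(\cL_\om\one)>0$ such that $L_\om:=\lambda_\om^{-1}\cL_\om$ satisfies $\nu_{\sg\om}\circ L_\om=\nu_\om$.
\item[(G2)] A $\cB$-valued random variable $\phi$ satisfies $L_\om\phi_\om=\phi_{\sg\om}$ and $\nu_\om(\phi_\om)=1$, and $\om\mapsto\nu_{\om,c}(\phi_\om)$ is tempered.
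\item[(G3)] For some tempered $D>0$ and some $\kappa\in(0,1)$, the products $L_\om^n=L_{\sg^{n-1}\om}\cdots L_\om$ satisfy
\[
\|L_\om^nh-\nu_\om(h)\phi_{\sg^n\om}\|\le D_{\sg^n\om}\kappa^n\|h\|
\qquad(h\in\cB,\ n\ge1).
\]
\end{enumerate}
Our $\nu_\om$ and $L_\om$ are denoted by $\nu_{\om,\infty}$ and $\tilde\cL_\om$ in \cite{AFGNV}.
Condition (G) is in force throughout.
All statements about $\om$, including (G), refer to a $\sg$-invariant set of full measure.
Note that
\begin{equation}\label{eq:basic}
\nu_\om(\one)=1,\qquad \nu_\om(\hat X_{\om,0}h)=\nu_\om(h),\qquad
\phi_\om=\lim_{n\to\infty}L^n_{\sg^{-n}\om}\one\ge0 .
\end{equation}

\section{Random conditional measures}\label{s:meas}

Let $\zt$ be a random probability measure with $\zt_\om(X_{\om,n})>0$ for all $n$.
Its conditioned measures $\zt_n$ and its pushforwards are
\[
\zt_{\om,n}=\zt_\om(\,\cdot\mid X_{\om,n}),\qquad
(T^j_*\zt)_\om=(T^j_{\sg^{-j}\om})_*\zt_{\sg^{-j}\om}.
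\]
Limits of random measures are weak limits on almost every fibre.

\begin{definition}
The \emph{conditioning limit}, the \emph{Yaglom limit} and the \emph{conditionally ergodic limit} of $\zt$ are, respectively, the limits of
\[
\zt_n,\qquad T^n_*\zt_n,\qquad \frac1n\sum_{j=0}^{n-1}T^j_*\zt_{n-1}.
\]
We call $\zt$ \emph{conditionally invariant} if $T^n_*\zt_n=\zt$ for all $n\ge0$.
\end{definition}

Let $\cP$ be the class of those $\zt$ whose density with respect to $\nu_c$ is a $\cB$-valued random variable on which $\nu_\om$ is positive.
We always write $\psi_\om$ for this density \emph{rescaled so that $\nu_\om(\psi_\om)=1$}.
Set
\[
\zt_{\om,\infty}(h)=\nu_\om(h\psi_\om),\qquad
\eta_{\om,\infty}(h)=\nu_\om(h\phi_\om),\qquad
\eta_{\om,n}(h)=\frac{\nu_{\om,c}(\hat X_{\om,n}\phi_\om h)}{\nu_{\om,c}(\hat X_{\om,n}\phi_\om)} .
\]
The last denominator is positive by Lemma~\ref{lem:mu}.
Hence $\nu_c$ and $\eta_0$ belong to $\cP$, by \eqref{eq:basic}.

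\section{Main results}\label{s:results}

\subsection{Convergence of conditioned measures, mixing and laws of large numbers}
Define
\[
\Gamma_\om=1+\min\{\|\one\|,\|\hat X_{\om,0}\|\}\,
\sup_{k\ge1}\frac{D_{\sg^k\om}\,\kappa^k}{\nu_{\sg^k\om,c}(\phi_{\sg^k\om})},
\qquad K_\om=D_\om\Gamma_\om .
\]
Both are finite and tempered.
Indeed, for every small $\alpha>0$ the ratio $D/\nu_c(\phi)$ is $O(e^{\alpha j})$ at $\sg^j\om$, so $1\le\Gamma_{\sg^n\om}=O(e^{\alpha n})$.
For a $\cB$-valued random variable $f$, put $S_{\om,n}f=\sum_{j=0}^{n-1}f_{\sg^j\om}\circ T^j_\om$.

In the next four theorems we assume only (G).
The measure $\zt\in\cP$ is arbitrary, and the conclusions hold for almost every $\om$.

\begin{thmx}[Conditioning Limit]\label{thmA}
For $h\in\cB$ and $n\ge1$,
\[
|\zt_{\om,n}(h)-\zt_{\om,\infty}(h)|\le2\|h\|\,\|\psi_\om\|\,K_{\sg^n\om}\kappa^n .
\]
The functional $\zt_{\om,\infty}$ is positive, normalized and bounded by the supremum norm.
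A unique probability measure $\widehat\zt_{\om,\infty}$ represents it on $\cB\cap C(\Xi)$, and $\widehat\zt_\infty$ is the conditioning limit of $\zt$.

For $\zt=\nu_c$ and $\zt=\eta_0$ the functionals are $\nu_\om$ and $\eta_{\om,\infty}$; call the corresponding measures $\widehat\nu_{\om,\infty}$ and $\widehat\eta_{\om,\infty}$.
Each $\widehat\zt_{\om,\infty}$ is carried by $\bigcap_n\overline{X_{\om,n}}$ and satisfies $\widehat\zt_{\om,\infty}\ll\widehat\nu_{\om,\infty}$.
\end{thmx}

\begin{thmx}[Yaglom Limit and Conditionally Invariant Measure]\label{thmB}
For bounded Borel $w$ and $n\ge1$,
\[
|(T^n_*\zt_n)_\om(w)-\eta_{\om,0}(w)|\le2\|w\|_\infty\|\psi_{\sg^{-n}\om}\|\,K_\om\kappa^n .
\]
If $\|\psi\|$ is tempered for $\sg^{-1}$, the Yaglom limit of $\zt$ is therefore $\eta_0$.
The class $\cP$ contains exactly one conditionally invariant measure, namely $\eta_0$.
\end{thmx}

\begin{thmx}[Conditional Exponential Mixing]\label{thmC}
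For bounded Borel $w$, $v\in\cB$ and $N\ge n\ge1$,
\begin{multline*}
\bigl|\zt_{\om,N}(v\cdot w\circ T^n_\om)-\eta_{\sg^n\om,N-n}(w)\,\zt_{\om,\infty}(v)\bigr|\\
\le\|w\|_\infty\bigl(\|v\psi_\om\|+\|v\|_\infty\|\psi_\om\|\bigr)K_{\sg^n\om}\kappa^n .
\end{multline*}
\end{thmx}

\begin{thmx}[Conditional Ergodicity and Laws of Large Numbers]\label{thmD}
Let $f\in L^\infty(\Omega,\cB)$ be real-valued, and put $\bar f=\int\eta_{\om,\infty}(f_\om)\,dm$.
\begin{enumerate}
\item The conditionally ergodic limit of $\zt$ is $\widehat\eta_\infty$.
Also, $\frac1n\sum_{j<n}(T^j_*\zt_{n-1})_{\sg^j\om}$ converges weakly to $\int\widehat\eta_{\om',\infty}\,dm(\om')$.
\item For each $\delta>0$ there is $\beta>0$, independent of $\om$ and $\zt$, such that
\[
\sup_{N\ge n}\zt_{\om,N}\bigl(|\tfrac1nS_{\om,n}f-\bar f|>\delta\bigr)=O(e^{-\beta n}).
\]
\item $\frac1nS_{\om,n}f(x_n)\to\bar f$ for $\prod_n\zt_{\om,n}$-almost every sequence $(x_n)$.
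\end{enumerate}
\end{thmx}

\subsection{Conditional limit laws}
The remaining theorems need a uniform gap.

\medskip
\noindent(U) \emph{Condition \textup{(G)} holds with constant $D$, and}
\[
\esssup_\om\|L_\om\|<\infty,\qquad \essinf_\om\nu_{\om,c}(\phi_\om)>0 .
\]

Call $f$ \emph{centred} if $\eta_{\om,\infty}(f_\om)=0$ almost surely.
For real-valued centred $f\in L^\infty(\Omega,\cB)$, put
\begin{gather*}
\chi_l(\om)=\nu_{\sg^l\om}\bigl(f_{\sg^l\om}L^l_\om(f_\om\phi_\om)\bigr),\qquad
\Sigma^2=\int\Bigl(\chi_0+2\sum_{l\ge1}\chi_l\Bigr)dm,\\
s(\om)=\chi_0(\om)+2\sum_{l\ge1}\chi_l(\sg^{-l}\om).
\end{gather*}
Under (U) the series converge (Lemma~\ref{lem:var}).
Let $\sg^2_{\om,n}=\sum_{j<n}s(\sg^j\om)$ if this sum is positive, and $\sg^2_{\om,n}=n\Sigma^2$ if it is not.
Let $\Phi$ be the standard normal distribution function.

In the next three theorems we assume (U), and $f\in L^\infty(\Omega,\cB)$ is real-valued and centred with $\Sigma^2>0$.

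\begin{thmx}[Conditional Central Limit Theorem]\label{thmE}
For every $\zt\in\cP$, almost every $\om$ and every $a\in\mathbb R$,
\[
\lim_{n\to\infty}\sup_{N\ge n}\bigl|\zt_{\om,N}(S_{\om,n}f\le a\sqrt n)-\Phi(a/\Sigma)\bigr|=0 .
\]
\end{thmx}

\begin{thmx}[Conditional Large Deviation Principle]\label{thmF}
There are $\delta_0>0$ and a non-random, continuous, strictly convex $c:(-\delta_0,\delta_0)\to[0,\infty)$ with $c(0)=0$ that have the following property.
For every $\zt\in\cP$, almost every $\om$ and every $\delta\in[0,\delta_0)$,
\[
\lim_{n\to\infty}\sup_{N\ge n}\Bigl|\frac1n\log\zt_{\om,N}(S_{\om,n}f>n\delta)+c(\delta)\Bigr|=0 .
\]
\end{thmx}

\begin{thmx}[Conditional Berry--Esseen Theorem]\label{thmG}
Almost surely $\sg^2_{\om,n}/n\to\Sigma^2$.
For every $\zt\in\cP$ there is a finite random variable $C$ such that, almost surely and for all $n\ge1$,
\[
\sup_{a\in\mathbb R,\ N\ge n}\bigl|\zt_{\om,N}(S_{\om,n}f\le a\sg_{\om,n})-\Phi(a)\bigr|\le\frac{C_\om}{\sqrt n}.
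\]
\end{thmx}

\begin{remark}
These statements contain the seven theorems of \cite[Section~5]{AFGNV}.
Our $\Gamma_\om$ is at most the constant $C_{\om,\phi}$ used there.
So the bounds in Theorems~\ref{thmA}--\ref{thmC} imply the original ones, by $2t\le(1+t)^2$ and $x+ty\le(1+t)\max\{x,y\}$.
They also hold without a random threshold on $n$.
The original form of Theorem~\ref{thmD}(2) has $N=n$ and no rate.

Condition (U) is implied by (LL1) and the first half of (LL4) in \cite{AFGNV}.
We do not need the operator measurability condition (LL2) or the compactness and Lasota--Yorke condition (LL3).
Finally, our $\sg^2_{\om,n}$ is the normalization of \cite{AFGNV}.
It is defined there through the second derivative of the logarithm of the leading multiplier, whose explicit value \cite[Section~10.3]{AFGNV} is $s$.
\end{remark}

\section{Proof of Theorems \ref{thmA}, \ref{thmB}, \ref{thmC}}\label{s:ABC}

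\subsection{Preliminaries}
For $N\ge-1$, consider the positive measure
\[
\mu_{\om,N}(h)=\frac{\nu_{\om,c}(\hat X_{\om,N}h)}{\nu_{\om,c}(\hat X_{\om,N}\phi_\om)} .
\]
Thus $\mu_{\om,N}(\phi_\om)=1$, and for $N\ge0$,
\begin{equation}\label{eq:ratio}
\eta_{\om,N}(h)=\mu_{\om,N}(h\phi_\om),\qquad
\zt_{\om,N}(h)=\frac{\mu_{\om,N}(h\psi_\om)}{\mu_{\om,N}(\psi_\om)} .
\end{equation}

\begin{lemma}\label{lem:mu}
The measures $\mu_{\om,N}$ are well defined.
For $h\in\cB$, bounded Borel $w$, $N\ge0$ and $0\le n\le N+1$,
\begin{equation}\label{eq:dual}
\mu_{\om,N}(h\cdot w\circ T^n_\om)=\mu_{\sg^n\om,N-n}(w\,L^n_\om h).
\end{equation}
Moreover $\mu_{\om,N}(\one)\le\Gamma_\om$, and $\mu_{\om,N}(h)\to\nu_\om(h)$ as $N\to\infty$.
In particular $|\nu_\om(h)|\le\|h\|_\infty$.
\end{lemma}

\begin{proof}
Since $\hat X_{\om,N}=\hat X_{\om,0}\cdot\hat X_{\sg\om,N-1}\circ T_\om$, equation \eqref{eq:conf} gives
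\[
\nu_{\om,c}(\hat X_{\om,N}\,h\cdot w\circ T_\om)
=\frac{\lambda_\om}{\lambda_{\om,c}}\,\nu_{\sg\om,c}(\hat X_{\sg\om,N-1}\,w\,L_\om h).
\]
The case $h=\phi_\om$, $w=\one$ shows by induction on $N$ that the denominators are positive.
Dividing by this case and iterating gives \eqref{eq:dual}.
For $n=N+1$ and $w=\one$, \eqref{eq:dual} and (G3) yield
\[
|\mu_{\om,N}(h)-\nu_\om(h)|\le\frac{D_{\sg^n\om}\,\kappa^n}{\nu_{\sg^n\om,c}(\phi_{\sg^n\om})}\,\|h\|,
\]
which tends to zero.
Taking $h=\one$ and $h=\hat X_{\om,0}$ bounds $\mu_{\om,N}(\one)=\mu_{\om,N}(\hat X_{\om,0})$ by $\Gamma_\om$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Let $\mu=\mu_{\sg^n\om,N-n}$ and $Q=\zt_{\om,N}(v\cdot w\circ T^n_\om)$.
By \eqref{eq:ratio} and \eqref{eq:dual},
\[
Q\,\mu(L^n_\om\psi_\om)=\mu\bigl(w\,L^n_\om(v\psi_\om)\bigr).
\]
Apply (G3) on both sides, and use $\mu(\one)\le\Gamma_{\sg^n\om}$.
The left side differs from $Q$ by at most $|Q|\,\|\psi_\om\|K_{\sg^n\om}\kappa^n$.
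The right side differs from $\eta_{\sg^n\om,N-n}(w)\zt_{\om,\infty}(v)$ by at most $\|w\|_\infty\|v\psi_\om\|K_{\sg^n\om}\kappa^n$.
Since $|Q|\le\|v\|_\infty\|w\|_\infty$, the theorem follows.\qed

\subsection{Proof of Theorem \ref{thmA}}
The estimate follows from Theorem~\ref{thmC} with $w=\one$ and $N=n$.
So the probability measures $\zt_{\om,n}$ converge to $\zt_{\om,\infty}$ on $\cB$, which gives the three properties of this functional.
As $\cB\cap C(\Xi)$ is dense in $C(\Xi)$, they converge weakly to a unique representing probability measure.
This measure gives full mass to each $\overline{X_{\om,n}}$, by the portmanteau theorem.
The two special cases follow from \eqref{eq:basic}.
Finally, by Lemma~\ref{lem:mu}, $\mu_{\om,N}\to\widehat\nu_{\om,\infty}$ weakly and $\mu_{\om,N}(\psi_\om)\to1$.
Hence \eqref{eq:ratio} gives $\widehat\zt_{\om,\infty}\le\|\psi_\om\|\,\widehat\nu_{\om,\infty}$.\qed

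\subsection{Proof of Theorem \ref{thmB}}
The estimate is Theorem~\ref{thmC} at $\sg^{-n}\om$, with $v=\one$ and $N=n$.
Equation \eqref{eq:dual} with $h=\phi_\om$ and $N=n$ says that $\eta_0$ is conditionally invariant.
If $\zt$ is conditionally invariant too, the left side of the estimate equals $|\zt_\om(w)-\eta_{\om,0}(w)|$ for all $n$.
By recurrence $\liminf_n\|\psi_{\sg^{-n}\om}\|<\infty$, so $\zt=\eta_0$.\qed

\section{The conditional moment generating function}\label{s:mgf}

This section uses only (G).
Fix $\gamma\in(\frac12,1)$ with $\gamma^2>\kappa$, and put
\[
\varepsilon=\frac{1-\gamma}{1+\gamma}<\gamma,\qquad b=-\log(1-\gamma).
\]
The principal logarithm satisfies $|\Log\rho|\le b$ whenever $|\rho-1|\le\gamma$.

\subsection{An invariant cone}
For $h\in\cB$, define
\[
[h]_\om=\sup_{n\ge0}\gamma^{-2n}\,\Gamma_{\sg^n\om}\|L^n_\om h-\nu_\om(h)\phi_{\sg^n\om}\|,
\qquad \|h\|_\om=\max\{|\nu_\om(h)|,[h]_\om\}.
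\]
The seminorm $[\,\cdot\,]_\om$ vanishes on $\phi_\om$, and
\begin{equation}\label{eq:semi}
[L_\om h]_{\sg\om}\le\gamma^2[h]_\om,\qquad
|\mu_{\om,N}(h)-\nu_\om(h)|\le[h]_\om\quad(N\ge0).
\end{equation}
The first inequality is a shift of the index.
For the second, integrate $h-\nu_\om(h)\phi_\om$ against $\mu_{\om,N}$ and compare with the term $n=0$.
By (G3), $|\nu_\om(h)|\le\|h\|$ and $\|h\|\le|\nu_\om(h)|\,\|\phi_\om\|+[h]_\om$, we also have
\begin{equation}\label{eq:equiv}
M_\om^{-1}\|h\|\le\|h\|_\om\le M_\om\|h\|,\qquad
M_\om:=\Gamma_\om(1+\|\phi_\om\|)+\sup_{n\ge1}K_{\sg^n\om}\Bigl(\frac{\kappa}{\gamma^2}\Bigr)^n .
\end{equation}
The random variable $M\ge1$ is finite because $K$ is tempered.

Let $f$ be a $\cB$-valued random variable with
\begin{equation}\label{eq:scale}
A:=\esssup_\om M_\om^2\|f_\om\|<\infty .
\end{equation}
Under (U) this holds for every $f\in L^\infty(\Omega,\cB)$.
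Indeed, $\Gamma$ and $\|\phi_{\sg\om}\|\le(\|L_\om\|+D)\|\one\|$ are then essentially bounded, and hence so is $M$.

Choose $r>0$ with $e^{rA}-1\le\varepsilon$, and let $\DD_r=\{z\in\mathbb C:|z|<r\}$.
Put
\[
L_{\om,z}h=L_\om(e^{zf_\om}h),\qquad
L^n_{\om,z}=L_{\sg^{n-1}\om,z}\cdots L_{\om,z},\qquad
Z_{\om,n}(z)=\nu_{\sg^n\om}(L^n_{\om,z}\phi_\om).
\]
These are entire in $z$, since $\cB$ is a Banach algebra.
For $t>0$, consider the cone
\[
\cC_\om(t)=\{h\in\cB\setminus\{0\}:[h]_\om\le t\,|\nu_\om(h)|\}.
\]
It contains $\phi_\om$, and $\nu_\om$ has no zero on it, by \eqref{eq:equiv}.

\begin{lemma}\label{lem:cone}
Let $z\in\DD_r$.
\begin{enumerate}
\item If $h\in\cC_\om(1)$, then $L_{\om,z}h\in\cC_{\sg\om}(\gamma)$ and $|\nu_{\sg\om}(L_{\om,z}h)/\nu_\om(h)-1|\le\varepsilon$.
\item For all $n\ge0$ we have $Z_{\om,n}(z)\ne0$, and for all $h\in\cB$,
\[
\Bigl|\frac{\nu_{\sg^n\om}(L^n_{\om,z}h)}{Z_{\om,n}(z)}-\nu_\om(h)\Bigr|\le[h]_\om .
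\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Scale $h$ so that $\nu_\om(h)=1$; then $\|h\|_\om=1$.
Let $p=(e^{zf_\om}-1)h$.
By \eqref{eq:equiv} and the exponential series,
\[
\|p\|_\om\le M_\om^2(e^{r\|f_\om\|}-1)\le e^{rA}-1\le\varepsilon .
\]
Since $L_{\om,z}h=L_\om(h+p)$, we get $|\nu_{\sg\om}(L_{\om,z}h)-1|=|\nu_\om(p)|\le\varepsilon$.
By \eqref{eq:semi},
\[
[L_{\om,z}h]_{\sg\om}\le\gamma^2(1+\varepsilon)=\gamma(1-\varepsilon)\le\gamma\,|\nu_{\sg\om}(L_{\om,z}h)| .
\]

(2) By (1), the linear functional $\ell=\nu_{\sg^n\om}\circ L^n_{\om,z}$ has no zero on $\cC_\om(1)$.
In particular $Z_{\om,n}(z)=\ell(\phi_\om)\ne0$.
Let $a=\ell(h)/\ell(\phi_\om)$.
Then $\ell(h-a\phi_\om)=0$, so $h-a\phi_\om\notin\cC_\om(1)$.
Hence $|\nu_\om(h)-a|\le[h-a\phi_\om]_\om=[h]_\om$.
\end{proof}

\subsection{Additivity up to a bounded error}

\begin{proposition}\label{prop:main}
Suppose that \textup{(G)} and \eqref{eq:scale} hold.
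On $\DD_r$ we have $Z_{\om,n}=e^{F_{\om,n}}$, where $F_{\om,n}$ is holomorphic and $F_{\om,n}(0)=0$.
Furthermore:
\begin{enumerate}
\item $|F_{\om,n}|\le bn$ and $|F_{\om,n+l}-F_{\om,n}-F_{\sg^n\om,l}|\le b$ for all $n,l\ge0$.
\item For $\zt\in\cP$ there is an integer $k=k(\om,\zt)\ge0$ such that, for all $N\ge n\ge k$ and $z\in\DD_r$,
\[
\zt_{\om,N}\bigl(e^{z(S_{\om,n}f-S_{\om,k}f)}\bigr)=e^{F_{\om,n}(z)+E(z)}
\qquad\text{with}\quad|E(z)|\le(k+4)\,b\,\frac{|z|}r .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{lem:cone}(1), each ratio $Z_{\om,j+1}/Z_{\om,j}$ lies within $\varepsilon$ of $1$.
So $F_{\om,n}=\sum_{j<n}\Log(Z_{\om,j+1}/Z_{\om,j})$ is the required logarithm, and $|F_{\om,n}|\le bn$.
The function $h=L^n_{\om,z}\phi_\om/Z_{\om,n}(z)$ has $\nu_{\sg^n\om}(h)=1$ and $[h]_{\sg^n\om}\le\gamma$.
Applying Lemma~\ref{lem:cone}(2) to it, for $l$ steps from $\sg^n\om$, gives
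\[
\Bigl|\frac{Z_{\om,n+l}}{Z_{\om,n}\,Z_{\sg^n\om,l}}-1\Bigr|\le\gamma .
\]
The principal logarithm of this ratio equals $F_{\om,n+l}-F_{\om,n}-F_{\sg^n\om,l}$, because both are holomorphic logarithms that vanish at $0$.

(2) Choose $k$ with $\gamma^{2k}[\psi_\om]_\om\le\gamma$.
Then $u=L^k_\om\psi_\om$ has $\nu_{\sg^k\om}(u)=1$ and $[u]_{\sg^k\om}\le\gamma$.
Hence $u_z=L^{n-k}_{\sg^k\om,z}u$ lies in $\cC_{\sg^n\om}(\gamma)$.
Write $\mu=\mu_{\sg^n\om,N-n}$, and put
\[
\rho_1(z)=\frac{\nu_{\sg^n\om}(u_z)}{Z_{\sg^k\om,n-k}(z)},\qquad
\rho_2(z)=\frac{\mu(u_z)}{\nu_{\sg^n\om}(u_z)} .
\]
Both lie within $\gamma$ of $1$, the first by Lemma~\ref{lem:cone}(2) and the second by \eqref{eq:semi}.
Using \eqref{eq:ratio}, and then \eqref{eq:dual} one step at a time, we find
\[
\zt_{\om,N}\bigl(e^{z(S_{\om,n}f-S_{\om,k}f)}\bigr)=\frac{\mu(u_z)}{\mu(u_0)}
=Z_{\sg^k\om,n-k}(z)\,\frac{\rho_1(z)\rho_2(z)}{\rho_2(0)} .
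\]
So we may take
\[
E=(F_{\sg^k\om,n-k}-F_{\om,n})+\Log\rho_1+\Log\rho_2-\Log\rho_2(0).
\]
This function is holomorphic and vanishes at $0$.
By (1) it is bounded by $(k+1)b+3b$.
The Schwarz lemma finishes the proof.
\end{proof}

The radius $r$ depends on neither $\om$ nor $\zt$.
The omitted sum $S_{\om,k}f$ is bounded by $kA$, uniformly in $n$ and $N$.

\section{Dynamical variance}\label{s:var}

\begin{lemma}\label{lem:var}
Let $f$ be real-valued and centred, and let \eqref{eq:scale} hold.
Then $F'_{\om,n}(0)=0$.
Under \textup{(U)}, the series defining $s$ and $\Sigma^2$ converge uniformly, and almost surely
\[
F''_{\om,n}(0)=\sum_{j<n}s(\sg^j\om)+O(1),\qquad \frac1n\sum_{j<n}s(\sg^j\om)\to\Sigma^2 .
\]
\end{lemma}

\begin{proof}
Apply the product rule to the finite product that defines $Z_{\om,n}$, and use (G1) and (G2).
This gives
\[
Z'_{\om,n}(0)=\sum_{j<n}\eta_{\sg^j\om,\infty}(f_{\sg^j\om})=0,\qquad
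Z''_{\om,n}(0)=\sum_{j<n}\Bigl(\chi_0(\sg^j\om)+2\sum_{l=1}^{j}\chi_l(\sg^{j-l}\om)\Bigr).
\]
Hence $F'_{\om,n}(0)=0$ and $F''_{\om,n}(0)=Z''_{\om,n}(0)$.
Since $\nu_\om(f_\om\phi_\om)=0$, condition (U) gives $\chi_l=O(\kappa^l)$ uniformly in $\om$.
Extending the inner sums to infinity therefore costs $\sum_jO(\kappa^j)=O(1)$.
By Lemma~\ref{lem:mu}, $\chi_l(\om)=\lim_N\eta_{\om,N}(f_\om\cdot f_{\sg^l\om}\circ T^l_\om)$ is real and measurable.
As $\int s\,dm=\Sigma^2$, the last claim is Birkhoff's theorem.
\end{proof}

\section{Proof of Theorem \ref{thmD}}\label{s:D}

\subsection{Proof of Theorem \ref{thmD}(1)}
Since $C(\Xi)$ is separable, it suffices to test against one $h\in\cB\cap C(\Xi)$ with $\|h\|_\infty\le1$.
By Theorem~\ref{thmA}, the random variables
\[
\Delta_l(\om)=\sup_{i\ge l}|\eta_{\om,i}(h)-\eta_{\om,\infty}(h)|\le2
\]
decrease to $0$.
By Theorem~\ref{thmC}, for $1\le j<n$,
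\begin{equation}\label{eq:ces}
|\zt_{\om,n-1}(h\circ T^j_\om)-\eta_{\sg^j\om,\infty}(h)|
\le2\min\{1,\|\psi_\om\|K_{\sg^j\om}\kappa^j\}+\Delta_{n-1-j}(\sg^j\om).
\end{equation}
Average over $j$.
The first term on the right tends to $0$ with $j$.
By Birkhoff's theorem, the average of the second has upper limit at most $\int\Delta_l\,dm$ for every $l$, so it tends to $0$.
Birkhoff's theorem for $\om\mapsto\eta_{\om,\infty}(h)$ now gives the second assertion of (1).

For the first assertion, replace $\om$ by $\sg^{-j}\om$ in \eqref{eq:ces} before averaging.
The average of $\Delta_{n-1-j}(\om)$ tends to $0$.
By Birkhoff's theorem for $\sg^{-1}$, the average of $\min\{1,\|\psi_{\sg^{-j}\om}\|K_\om\kappa^j\}$ has upper limit at most $m(\|\psi\|>R)$ for every $R$.
So it tends to $0$ as well.\qed

\subsection{Proof of Theorem \ref{thmD}(2) and (3)}
Given $R$, let $\tilde f_\om=f_\om-\eta_{\om,\infty}(f_\om)$ if $M_\om\le R$, and $\tilde f_\om=0$ otherwise.
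Then $\tilde f$ is real-valued and centred, and it satisfies \eqref{eq:scale}.
By Birkhoff's theorem,
\[
\limsup_{n\to\infty}\,\sup_{X_\om}\bigl|\tfrac1nS_{\om,n}f-\bar f-\tfrac1nS_{\om,n}\tilde f\bigr|
\le2\,m(M>R)\esssup_\om\|f_\om\| .
\]
Fix $R$ so that the right side is less than $\delta/2$, and apply Proposition~\ref{prop:main} to $\tilde f$.
By Lemma~\ref{lem:var}, $F_{\om,n}$ vanishes to second order at $0$, so the Schwarz lemma gives $|F_{\om,n}(z)|\le bn|z|^2/r^2$.
Markov's inequality with $z=\pm\theta$, where $0<\theta<r$, then gives
\[
\sup_{N\ge n}\zt_{\om,N}\bigl(|S_{\om,n}\tilde f|>n\delta/2\bigr)
=O\bigl(e^{-n(\theta\delta/2-b\theta^2/r^2)}\bigr).
\]
A small $\theta$ proves (2).
The bounds in (2) are summable in $n$, so the Borel--Cantelli lemma with $\delta=1,\frac12,\frac13,\dots$ proves (3).\qed

\section{Proof of Theorems \ref{thmE}, \ref{thmF}, \ref{thmG}}\label{s:EFG}

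Under (U), Proposition~\ref{prop:main} applies to $f$ itself.
Below, implied constants may depend on $\om$, $\zt$ and $f$, but not on $n$ or $N$.

\subsection{Berry--Esseen theorem and central limit theorem}
We use Esseen's inequality \cite[Chapter~V, \S1]{Petrov}.
It provides an absolute constant $C_*$ such that, for every real random variable $Y$ and all $\tau,t_0>0$,
\begin{equation}\label{eq:esseen}
\sup_{a\in\mathbb R}|\mathbb P(Y\le a\tau)-\Phi(a)|
\le C_*\int_{-t_0}^{t_0}\bigl|\mathbb Ee^{itY}-e^{-\tau^2t^2/2}\bigr|\frac{dt}{|t|}+\frac{C_*}{\tau t_0}.
\end{equation}
Take $\mathbb P=\zt_{\om,N}$, $Y=S_{\om,n}f-S_{\om,k}f$ and $\tau=\sg_{\om,n}$.
By Lemma~\ref{lem:var}, $\tau^2/n\to\Sigma^2$.
We may assume that $n\ge k$ and $\tau^2=\sum_{j<n}s(\sg^j\om)\ge n\Sigma^2/2$, since this excludes only finitely many $n$.

As $|F_{\om,n}|\le bn$, Cauchy's estimates bound the Taylor remainder of $F_{\om,n}$ after the quadratic term by $O(n|z|^3)$ for $|z|\le r/2$.
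So Proposition~\ref{prop:main}(2) and Lemma~\ref{lem:var} give a constant $C_1$, independent of $n$ and $N$, such that
\[
\mathbb Ee^{itY}=e^{-\tau^2t^2/2+W(t)},\qquad|W(t)|\le C_1(|t|+n|t|^3)\qquad(|t|\le r/2).
\]
Fix $t_0\in(0,r/2]$ with $C_1t_0\le\Sigma^2/8$.
For $|t|\le t_0$ we have $|W(t)|\le(1+nt^2)\Sigma^2/8$.
The inequality $|e^W-1|\le|W|e^{|W|}$ then yields
\[
\frac1{|t|}\bigl|\mathbb Ee^{itY}-e^{-\tau^2t^2/2}\bigr|
\le C_1e^{\Sigma^2/8}(1+nt^2)\,e^{-n\Sigma^2t^2/8}.
\]
Hence the right side of \eqref{eq:esseen} is $O(n^{-1/2})$.
Since $|S_{\om,n}f-Y|\le kA$ and $\Phi$ is $1$-Lipschitz, replacing $Y$ by $S_{\om,n}f$ adds at most $kA/\tau=O(n^{-1/2})$.
The least admissible $C_\om$ is measurable, being a supremum over $n$, $N$ and rational $a$.
This proves Theorem~\ref{thmG}.
Theorem~\ref{thmE} follows because $\sqrt n/\sg_{\om,n}\to1/\Sigma$.\qed

\subsection{Large deviation principle}
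We first show that $F_{\om,n}/n$ has a non-random limit.
Fix $\theta\in(-r,r)$.
By Lemma~\ref{lem:mu}, $Z_{\om,n}(\theta)=\lim_N\eta_{\om,N}(e^{\theta S_{\om,n}f})$ is positive and measurable in $\om$.
So $F_{\om,n}(\theta)$ is real and measurable.
For $l\ge1$, Proposition~\ref{prop:main}(1) gives
\[
\sum_{j<n}(F_{\om,j+l}-F_{\om,j})=\sum_{i<l}(F_{\om,n+i}-F_{\om,i})=lF_{\om,n}+O(l^2),
\]
and the left side is within $bn$ of $\sum_{j<n}F_{\sg^j\om,l}$.
Divide by $ln$ and apply Birkhoff's theorem.
Almost surely, every limit point of the bounded sequence $F_{\om,n}(\theta)/n$ lies within $b/l$ of $\frac1l\int F_{\om',l}(\theta)\,dm(\om')$.
As $l$ is arbitrary, the sequence converges to a constant.

Apply this to all rational $\theta\in(-r,r)$.
Since $|F_{\om,n}/n|\le b$, Vitali's theorem shows that almost surely $F_{\om,n}/n$ converges locally uniformly on $\DD_r$ to a non-random holomorphic function $\Lambda$.
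By Lemma~\ref{lem:var}, $\Lambda(0)=\Lambda'(0)=0$ and $\Lambda''(0)=\Sigma^2>0$.

Choose $\theta_0\in(0,r)$ with $\Lambda''>0$ on $[-\theta_0,\theta_0]$, and let $\delta_0=\min|\Lambda'(\pm\theta_0)|$.
For $|\delta|<\delta_0$, let $\theta_\delta\in(-\theta_0,\theta_0)$ solve $\Lambda'(\theta_\delta)=\delta$, and put
\[
c(\delta)=\delta\theta_\delta-\Lambda(\theta_\delta).
\]
Then $c'(\delta)=\theta_\delta$ is strictly increasing and $c(0)=c'(0)=0$.
So $c$ has the stated properties.

Now fix $\om$ and any sequence $N_n\ge n$, and let $P_n$ be the law of $S_{\om,n}f/n$ under $\zt_{\om,N_n}$.
By Proposition~\ref{prop:main}(2),
\begin{equation}\label{eq:lmgf}
\frac1n\log\int e^{n\theta y}\,dP_n(y)\to\Lambda(\theta)\qquad(-r<\theta<r).
\end{equation}
Let $0\le\delta<\delta_0$.
Markov's inequality with $\theta=\theta_\delta\ge0$ gives $\limsup\frac1n\log P_n(\delta,\infty)\le-c(\delta)$.

For the lower bound, take $\delta'\in(\delta,\delta_0)$, and put $\theta=\theta_{\delta'}>0$ and $I=(\delta,2\delta'-\delta)$.
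Let $Q_n$ be the probability measure proportional to $e^{n\theta y}dP_n(y)$.
By \eqref{eq:lmgf}, for small real $t$,
\[
\frac1n\log\int e^{nt(y-\delta')}\,dQ_n(y)\to\Lambda(\theta+t)-\Lambda(\theta)-t\delta'=O(t^2).
\]
Markov's inequality with small $t$ of both signs shows that $Q_n(I)\to1$.
Therefore
\[
\liminf_{n\to\infty}\frac1n\log P_n(\delta,\infty)
\ge\liminf_{n\to\infty}\frac1n\log P_n(I)\ge\Lambda(\theta)-\theta(2\delta'-\delta).
\]
The right side tends to $-c(\delta)$ as $\delta'\downarrow\delta$.
Since the sequence $N_n$ was arbitrary, the convergence is uniform in $N\ge n$.
This proves Theorem~\ref{thmF}.\qed

\end{document}
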